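# Closed string Ramond-Ramond higher derivative interactions on amplitudes with any number of fermions in IIA and IIB

Claude

*Autonomous unpublished manuscript*

**Abstract**

We obtain the disk amplitude of one massless closed string, Ramond-Ramond (RR) or otherwise, and any number $n$ of fermions, scalars and gauge fields on BPS D-branes in IIA and IIB. We show that, to all orders in $\alpha'$, it equals one state-independent matrix acting on its own leading symmetrized-trace couplings. The matrix is given by explicit integrals over the circle. Its expansion coefficients are polynomials in the Mandelstam variables with multiple zeta values of uniform weight, so it contains no massless pole. The leading couplings are found in closed form and have only physical poles. They also freely generate all polynomial combinations of super Yang-Mills amplitudes in which the unphysical poles cancel for arbitrary Bern-Carrasco-Johansson numerators. For $n=3$ the matrix is diagonal and gives the Gamma functions of Hatefi's $\langle V_CV_{\bar\psi}V_\psi V_\phi\rangle$. At $n=4$ different colour structures mix, and we compute a mixing term.

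## 1 Introduction

D-branes carry RR charge [1], and their couplings to closed strings are described at low energy by Born-Infeld and Wess-Zumino actions with a symmetrized trace [2]. The fermionic completion of these couplings and their higher derivative corrections are encoded in disk amplitudes. For one closed and two open strings see [3].

The amplitude of one RR field, two fermions and one scalar in IIB was computed by Hatefi [4]. He expressed it through ratios of Gamma functions and matched its infinite towers of massless poles by inserting derivatives into a few leading couplings. Motivated by the universality conjecture of [5], he suggested that the same mechanism might give all singularities of the higher point functions.

Much is known at higher multiplicity. Stieberger [6] and Stieberger and Taylor [7] wrote the amplitude of one closed and $n$ open strings as a trigonometric combination of $(n+2)$-point open string amplitudes. These are in turn combinations of super Yang-Mills (SYM) amplitudes [8] with a known $\alpha'$ expansion [9]. The relation has been applied to form factors in [10]. Dong and Stieberger studied it on the collinear locus, where the closed string has no transverse momentum. They found a hierarchy counted by Stirling numbers [11], and then reconstructed the subleading collinear amplitudes using the Poincaré-Birkhoff-Witt (PBW) decomposition [12]. Stirling numbers had appeared earlier for pure open strings [13, 14].

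These representations do not display the mechanism of [4]. Their SYM amplitudes have poles in $2^{n-1}-1$ channels that separate the left-moving half of the closed string from the right-moving half. Such poles are absent from the disk amplitude and cancel only in the sum. Solving for the SYM amplitudes in terms of leading couplings puts the same invariants in denominators. It is therefore not evident that the higher orders are derivative corrections of the leading ones.

We prove that they are, for every $n$ and all massless states (Theorem 1). We also show that the leading couplings are a complete and minimal set of building blocks (Theorem 2). To our knowledge both results are new. They are statements about on-shell amplitudes, and we do not construct an off-shell action.

The paper is organised as follows. Section 2 gives the closed form of the amplitude and states Theorem 1. Section 3 relates it to open strings and identifies the leading couplings. Section 4 derives the higher derivative corrections. Section 5 treats the poles and the cases $n=3,4$.

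## 2 Notations and analysis of $\langle V_CV_1\cdots V_n\rangle$

Let the open strings have momenta $k_1,\dots,k_n$, and put $m=n-1\geq1$. We place the closed string at the centre of the unit disk and the open strings at $w_j=e^{\mathrm i\theta_j}$, with $\theta_n=0$ and $0<\theta_j<2\pi$ for $j\le m$.

By the doubling trick [3, 6, 15], a closed string of momentum $p$ becomes two massless open string vertex operators, $L$ at $w=0$ and $R$ at $w=\infty$. Their momenta are $q=p/2$ and $\tilde q=Dp/2$, where $D$ reflects the transverse directions. For an RR state both are gluinos, and their wave functions form the reflected field strength bispinor. The choice of IIA or IIB, and of the brane, enters only through this reflection. Fermion wave functions are taken to anticommute. We drop the overall normalisation and the momentum delta function.

For $J\subset\{1,\dots,m\}$ and $I\subset\{1,\dots,n\}$ define

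$$
s_{ij}=2\alpha'k_i\cdot k_j,\qquad a_j=2\alpha'k_j\cdot q,\qquad s_I=\sum_{i<j\in I}s_{ij},\qquad s_{LJ}=s_J+\sum_{j\in J}a_j . \tag{1}
$$

The $s_I$ are the physical channels. The $s_{LJ}$, with $J$ nonempty, are the unphysical ones.

We treat the $s_{ij}$ and $a_1,\dots,a_m$ as independent complex variables. On a D-brane $k_j\cdot q=k_j\cdot\tilde q$, so momentum conservation imposes

$$
d_j\equiv a_j+\tfrac12\sum_{i\neq j,\ i\le n}s_{ij}=0 . \tag{2}
$$

We impose (2) only where stated. The Koba-Nielsen factor on the circle is

$$
\mathcal K=\prod_{j\le m}e^{\mathrm i d_j(\theta_j-\pi)}\prod_{i<j\le n}\Big|2\sin\frac{\theta_i-\theta_j}{2}\Big|^{s_{ij}} . \tag{3}
$$

For $\rho\in S_m$, let $A(\rho)=A_{\rm SYM}(L,\rho,n,R)$ be the ten-dimensional SYM tree amplitude. Write $i\prec_\rho j$ if $i$ precedes $j$ in $\rho$. We use two published results.

**(A)** [8] For all massless states, the chiral correlator equals, up to total derivatives, the Koba-Nielsen factor times $\sum_\rho A(\rho)\,\omega_\rho$, where

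$$
\omega_\rho=\prod_{j=1}^m\Big(\frac{a_j}{w_j}+\sum_{i\prec_\rho j}\frac{s_{ij}}{w_j-w_i}\Big)\,d^mw . \tag{4}
$$

**(B)** [8, 9] Integrating over $0<w_{\rho_1}<\dots<w_{\rho_m}<1$ gives the open string amplitude

$$
A^{\rm op}(\rho)=\sum_\tau F_{\rho\tau}A(\tau),\qquad F=1+\sum_{w\ge2}F^{(w)} . \tag{5}
$$

The matrix $F$ is holomorphic near the origin. The entries of $F^{(w)}$ are homogeneous polynomials of degree $w$, whose coefficients are rational combinations of multiple zeta values (MZVs) of weight $w$. Like any integral of products of complex powers, $F$ continues meromorphically to all values of the invariants [16].

The coefficient $M(\sigma)$ of ${\rm Tr}(\lambda_n\lambda_{\sigma_1}\cdots\lambda_{\sigma_m})$ in the disk amplitude is the integral of the same correlator over

$$
\Delta_\sigma:\quad 0<\theta_{\sigma_1}<\dots<\theta_{\sigma_m}<2\pi .
$$

All integrals are defined by continuation from large ${\rm Re}\,s_{ij}$, where total derivatives do not contribute.

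Since $dw_j/(w_j-w_i)=\tfrac12\big(\mathrm i+\cot\frac{\theta_j-\theta_i}2\big)d\theta_j$, on the circle we have

$$
\omega_\rho=\prod_{j=1}^m\Big(\mathrm iY_j(\rho)+\sum_{i\prec_\rho j}X_{ij}\Big)d^m\theta, \tag{6}
$$

with

$$
Y_j(\rho)=a_j+\tfrac12\sum_{i\prec_\rho j}s_{ij},\qquad X_{ij}=\tfrac12s_{ij}\cot\frac{\theta_j-\theta_i}{2}.
$$

For $n=2$, using (2), this gives

$$
M=2\pi\mathrm i\,\frac{\Gamma(1+s_{12})}{\Gamma(1+s_{12}/2)^2}\;a_1A(1).
$$

This is the familiar product of a leading coupling and a form factor without massless poles [3]. We now extend that structure to all $n$.

### 2.1 The complete and closed form of $\langle V_CV_1\cdots V_n\rangle$

For a word $P=j_1\cdots j_r$ define

$$
\ell(P)=[\dots[[e_{j_1},e_{j_2}],e_{j_3}],\dots,e_{j_r}],\qquad X_P=\prod_{h=2}^r\sum_{g<h}X_{j_gj_h}. \tag{7}
$$

The $e_j$ are free generators, to be replaced by the Chan-Paton matrices $\lambda_j$. Products of the type $X_P$ also organise one-loop open string amplitudes [13].

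Let $\mathbf P=\{P_1,\dots,P_r\}$ be an unordered set of words whose letters partition $\{1,\dots,m\}$, each word beginning with its smallest letter. Put $|\mathbf P|=r$ and $X_{\mathbf P}=\prod_hX_{P_h}$. Reading the words as cycles identifies the $\mathbf P$ with permutations. There are therefore $m!$ of them, and the number with $|\mathbf P|=r$ is the unsigned Stirling number $\left[{m\atop r}\right]$.

We use two forms of the PBW theorem [17]. The commutative products $e_{\mathbf P}=\prod_h\ell(P_h)$ are a basis of the multilinear part of the free Poisson algebra. The symmetrized products ${\rm sym}(e_{\mathbf P})$ are a basis of the span of the words $e_\sigma=e_{\sigma_1}\cdots e_{\sigma_m}$. Writing $\sum_\sigma M(\sigma)e_\sigma=\sum_{\mathbf P}M_{\mathbf P}\,{\rm sym}(e_{\mathbf P})$, the full amplitude is

$$
\mathcal A=\sum_{\mathbf P}{\rm STr}\big(\lambda_n,\ell(P_1),\dots,\ell(P_r)\big)\,M_{\mathbf P}. \tag{8}
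$$

In the free Poisson algebra, set $\delta_jf=Y_j(\rho)\,fe_j+\{f,e_j\}$. We define a matrix $c$ and couplings $C_{\mathbf P}$ by

$$
\delta_{\rho_m}\cdots\delta_{\rho_1}1=\sum_{\mathbf P}c_{\mathbf P}(\rho)\,e_{\mathbf P},\qquad C_{\mathbf P}=\sum_\rho c_{\mathbf P}(\rho)A(\rho). \tag{9}
$$

By the Leibniz rule, each letter either starts a new factor, with weight $Y_j$, or is bracketed onto an existing factor. Hence

$$
c_{\mathbf P}(\rho)=\prod_{h=1}^{r}\eta_h\,Y_{f_h}(\rho). \tag{10}
$$

Here $f_h$ is the letter of $P_h$ that comes first in $\rho$. The number $\eta_h\in\{0,\pm1\}$ is the coefficient of the word $P_h$ in $\ell(\rho|_{P_h})$, where $\rho|_{P_h}$ is $\rho$ restricted to the letters of $P_h$. In particular $c_{\mathbf P}$ is homogeneous of degree $|\mathbf P|$.

For any antisymmetric matrix $X$, the rule $\{e_i,e_j\}=X_{ij}e_ie_j$ defines a Poisson bracket on commuting variables. Under the resulting homomorphism, $e_{\mathbf P}$ goes to $X_{\mathbf P}\,e_1\cdots e_m$. Applying it to (9), with $Y$ rescaled by $z$, gives

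$$
\prod_{j=1}^m\Big(zY_j(\rho)+\sum_{i\prec_\rho j}X_{ij}\Big)=\sum_{\mathbf P}z^{|\mathbf P|}c_{\mathbf P}(\rho)X_{\mathbf P}. \tag{11}
$$

Taking $z=\mathrm i$ and using (6), we obtain the closed form

$$
M(\sigma)=\sum_{\mathbf Q}\mathrm i^{|\mathbf Q|}\,C_{\mathbf Q}\int_{\Delta_\sigma}\mathcal K\,X_{\mathbf Q}\,d^m\theta . \tag{12}
$$

Finally, define the matrix $H$, which does not depend on the external states, by

$$
\sum_\sigma e_\sigma\int_{\Delta_\sigma}\mathcal K\,X_{\mathbf Q}\,d^m\theta=\sum_{\mathbf P}(2\pi)^{|\mathbf P|}\,\mathrm i^{|\mathbf P|-|\mathbf Q|}\,H_{\mathbf{PQ}}\;{\rm sym}(e_{\mathbf P}). \tag{13}
$$

**Theorem 1.** *For every $n\ge2$ and all massless external states,*

$$
M_{\mathbf P}=(2\pi\mathrm i)^{|\mathbf P|}\sum_{\mathbf Q}H_{\mathbf{PQ}}\,C_{\mathbf Q}. \tag{14}
$$

*The matrix $H$ is holomorphic near $\alpha'=0$, and*

$$
H=1+\sum_{w\ge2}H^{(w)} . \tag{15}
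$$

*The entry $H^{(w)}_{\mathbf{PQ}}$ is a homogeneous polynomial of degree $w+|\mathbf P|-|\mathbf Q|$, and vanishes if this number is negative. Its coefficients are rational combinations of MZVs of weight $w$. On a D-brane, $H_{\mathbf{PQ}}=0$ unless $|\mathbf P|\equiv|\mathbf Q|\pmod 2$.*

Thus $C_{\mathbf P}$, which is of order $\alpha'^{|\mathbf P|}$, is the leading coefficient of the corresponding symmetrized trace. Every higher order is obtained from these leading couplings by inserting derivatives.

Equation (14) follows at once from (12) and (13). The remaining statements are proved in the next two sections.

## 3 Leading couplings and the open string form of the amplitude

Equation (16) below is the relation of [7] in a form suited to our purpose. Deformed commutators of this kind appear in [18], and circle contours were reduced to real ones in [19]. The PBW hierarchy and the reconstruction problem were treated on the collinear locus in [11, 12]. We claim no priority for this section, and derive what we need for general kinematics.

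Take ${\rm Re}\,s_{ij}$ and ${\rm Re}\,a_j$ large. Place the ordered points $\theta_j$ on a path from $0$ to $2\pi$ in the upper half plane, along which the real part increases. For $i$ before $j$, the quantity $2\sin\frac{\theta_j-\theta_i}2$ has positive real part, so the principal branch continues (3). The integrand vanishes on the boundary of the simplex. By Stokes' theorem the integral does not depend on the path.

Deform the path into the two half-lines $\theta=\mathrm iy$ and $\theta=2\pi+\mathrm iy$. The horizontal part drops out because ${\rm Re}\,a_j$ is large. Each $w_j=e^{-y_j}$ now lies in $(0,1)$, on the left or the right half-line.

Consider the region $w_{\rho_1}<\dots<w_{\rho_m}<w_n=1$. There $\mathcal K$ equals the open string Koba-Nielsen factor times a phase, which has two sources.

- A pair $i,j$ with $w_j<w_i$ gives $e^{+\mathrm i\pi s_{ij}/2}$ if $j$ is on the left, and $e^{-\mathrm i\pi s_{ij}/2}$ if $j$ is on the right.
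- The first product in (3) gives $e^{-\mathrm i\pi d_j}$ on the left and $e^{\mathrm i\pi d_j}$ on the right.

Now $d_j=Y_j(\rho)+\frac12\sum_{i:\,w_i>w_j}s_{ij}$, and the left half-line is traversed with $w$ decreasing. So $j$ contributes $-e^{-\mathrm i\pi Y_j}$ on the left and $e^{\mathrm i\pi Y_j}$ on the right. In the colour ordering it stands before all points of smaller $w$ in the first case, and after them in the second. Therefore

$$
\sum_\sigma M(\sigma)e_\sigma=\sum_\rho A^{\rm op}(\rho)\,\mathcal D_{\rho_m}\cdots\mathcal D_{\rho_1}1,\qquad \mathcal D_jf=e^{\mathrm i\pi Y_j}fe_j-e^{-\mathrm i\pi Y_j}e_jf . \tag{16}
$$

This holds separately for the coefficient of each $A(\tau)$. We denote the matrix in (16) by $T$, so that $M=TA^{\rm op}$.

**The determinant.** We factorise $T$ into cyclic shifts, as in Zagier's computation [20]. Namely $T=T_m\cdots T_1$, where $T_r$ acts on the first $r$ letters of a word by $fe_j\mapsto\mathcal D_jf$.

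The operator $T_r$ preserves the span of the $r$ cyclic rotations of these letters. Let $J$ be their set, and put $u_j=\exp\mathrm i\pi\big(a_j+\frac12\sum_{i\in J\setminus j}s_{ij}\big)$. On this span $T_r$ is a diagonal matrix with entries $u_j$, minus a cyclic shift with entries $u_j^{-1}$. Its determinant is

$$
\prod_{j\in J}u_j-\prod_{j\in J}u_j^{-1}=2\mathrm i\sin\pi s_{LJ}.
$$

There are $\mu_J=(|J|-1)!\,(m-|J|)!$ such blocks for each $J$. Hence

$$
\det T=\prod_{J\ne\emptyset}\big(2\mathrm i\sin\pi s_{LJ}\big)^{\mu_J}. \tag{17}
$$

**The leading term.** Write

$$
\mathcal D_jf=\cos(\pi Y_j)\,[f,e_j]+\mathrm i\sin(\pi Y_j)\,(fe_j+e_jf).
$$

Filter the free associative algebra by the number of Lie factors. The commutator preserves this filtration and the anticommutator raises it by one. On the associated graded algebra, which is the free Poisson algebra, they act as $\{\cdot,e_j\}$ and as multiplication by $2e_j$.

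Every anticommutator costs at least one power of the invariants. So the component $T_{\mathbf P\rho}$ along ${\rm sym}(e_{\mathbf P})$ starts at degree $|\mathbf P|$, with leading term $(2\pi\mathrm i)^{|\mathbf P|}c_{\mathbf P}(\rho)$.

Reversal of words multiplies ${\rm sym}(e_{\mathbf P})$ by $(-1)^{m-|\mathbf P|}$. It also turns $\mathcal D_j$ into $-\mathcal D_j$ with the signs of all invariants changed. So $T_{\mathbf P\rho}$ has parity $(-1)^{|\mathbf P|}$ in the invariants, and

$$
T_{\mathbf P\rho}=(2\pi\mathrm i)^{|\mathbf P|}\Big(c_{\mathbf P}(\rho)+\sum_{r\ge1}\pi^{2r}c^{(r)}_{\mathbf P}(\rho)\Big). \tag{18}
$$

Here $c^{(r)}_{\mathbf P}$ is a homogeneous polynomial of degree $|\mathbf P|+2r$ with rational coefficients.

The total number of cycles in all permutations of $m$ letters is

$$
\sum_{\mathbf P}|\mathbf P|=m!\sum_{r=1}^m\frac1r=\sum_J\mu_J .
$$

The lowest term of (17) thus has exactly the degree of $\det c$. Comparing with (18),

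$$
\det c=\kappa\prod_{J\neq\emptyset}s_{LJ}^{\,\mu_J},\qquad\kappa\neq0 \ \text{constant}. \tag{19}
$$

### 3.1 Open string amplitudes from the disk amplitudes

The relation (16) has a simple inverse. Let $S_j=s_{L\{1,\dots,j\}}$, and let $\epsilon_{ij}(\sigma)=+1$ if $i\prec_\sigma j$ and $-1$ otherwise. Then

$$
A^{\rm op}(1\cdots m)=\frac{\sum_\sigma e^{\mathrm i\pi\varphi(\sigma)}M(\sigma)}{\prod_{j=1}^m2\mathrm i\sin\pi S_j},\qquad
\varphi=\sum_{j<m}S_j\epsilon_{j,j+1}+\frac12\sum_{i<j\le m}s_{ij}\epsilon_{ij}. \tag{20}
$$

The other orderings follow by relabelling.

To derive (20), use the variables $x_j=w_j/w_{j+1}\in(0,1)$. The open string Koba-Nielsen factor becomes $\prod_jx_j^{S_j}\prod_{i<j\le n}(1-w_i/w_j)^{s_{ij}}$, and its second factor is holomorphic in the unit polydisk. Each integral over $(0,1)$ may therefore be replaced by one over $x_j=e^{\mathrm i\phi_j}$, $0<\phi_j<2\pi$, divided by $e^{2\pi\mathrm iS_j}-1$.

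On $\Delta_\sigma$, with $\epsilon_{in}=-1$, we have

$$
\phi_j=\theta_j-\theta_{j+1}+\pi(1+\epsilon_{j,j+1}),\qquad \arg(1-w_i/w_j)=\tfrac12(\theta_i-\theta_j+\pi\epsilon_{ij}).
$$

The coefficient of $\theta_j$ in the total phase is $d_j$. The terms containing $\epsilon_{in}$ give $-\pi(S_m+\frac12\sum_is_{in})=-\pi\sum_jd_j$. Together these reproduce the phase in (3). What remains is $\pi\varphi+\pi\sum_jS_j$, which gives (20).

## 4 Infinite higher derivative corrections for all $n$

Let $\Lambda$ be the diagonal matrix with entries $(2\pi\mathrm i)^{|\mathbf P|}$. Comparing the coefficients of $A(\tau)$ in (14) and (16) gives

$$
H=\Lambda^{-1}\,T\,F\,c^{-1}. \tag{21}
$$

We have two descriptions of $H$, with different apparent singularities. The point of the proof is that they exclude each other.

By (21), $H$ is meromorphic in all the invariants. By (B) and (19), its only possible poles near the origin lie on the hyperplanes $s_{LJ}=0$.

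By (13), $H$ is holomorphic on the connected set

$$
U=\{{\rm Re}\,s_{ij}>1\ \text{for all }i<j\le n,\quad a_j\in\mathbb C\}.
$$

Indeed, a monomial of $X_{\mathbf Q}$ contains each $X_{ij}$ at most once, so the integrand is bounded on $U$. The variables $a_j$ occur only in the entire factor $e^{\mathrm id_j(\theta_j-\pi)}$. The two descriptions agree for large ${\rm Re}\,a_j$, and hence throughout $U$.

Each $s_{LJ}$ contains at least one $a_j$, so each hyperplane $s_{LJ}=0$ meets $U$. The polar set of a meromorphic function is an analytic hypersurface. If it contained an open piece of such a hyperplane, it would contain the whole hyperplane, including points of $U$. This is impossible. Hence $H$ is holomorphic near the origin.

Now insert (5) and (18) into (21). Since $\pi^2=6\zeta_2$, row $\mathbf P$ of $\Lambda^{-1}TF$ is $c_{\mathbf P}$ plus terms of degree $|\mathbf P|+w$, $w\geq2$, with MZV coefficients of weight $w$. Column $\mathbf Q$ of $c^{-1}$ consists of rational functions over $\mathbb Q$, homogeneous of degree $-|\mathbf Q|$.

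This gives (15), with $H^{(w)}_{\mathbf{PQ}}$ homogeneous of degree $w+|\mathbf P|-|\mathbf Q|$. Different values of $w$ give different degrees. By holomorphy each of these terms is therefore a polynomial, and it vanishes if its degree is negative. Exact division by a polynomial over $\mathbb Q$ is a $\mathbb Q$-linear operation, so the coefficients remain MZVs of weight $w$.

Finally, impose (2) and substitute $\theta_j\to2\pi-\theta_j$ in (13). This preserves $\mathcal K$ and multiplies $X_{\mathbf Q}$ by $(-1)^{m-|\mathbf Q|}$. It also reverses $\sigma$, which multiplies ${\rm sym}(e_{\mathbf P})$ by $(-1)^{m-|\mathbf P|}$. So $H_{\mathbf{PQ}}$ vanishes unless $|\mathbf P|$ and $|\mathbf Q|$ have the same parity. This completes the proof of Theorem 1. ∎

For $n\geq3$ the amplitude on a D-brane thus splits into two independent blocks of size $(n-1)!/2$. Any order of $H$ can be obtained by polynomial algebra from (10), (16), (21) and the Drinfeld associator recursion for $F$ [9].

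## 5 Infinite massless poles for all $n$

By Theorem 1, all massless poles of the amplitude are contained in the $C_{\mathbf P}$. To study them we need three facts about field theory trees. Let $b(\rho|\beta)$ be the doubly ordered bi-adjoint scalar amplitude with orderings $(L,\rho,n,R)$ and $\beta$. Define the Kawai-Lewellen-Tye kernel by

$$
K_{\tau\rho}=\prod_{j}\Big(a_j+\sum_{i\prec_\rho j,\ i\prec_\tau j}s_{ij}\Big). \tag{22}
$$

**(C)** [21] The SYM amplitudes can be written as $A(\rho)=\sum_\beta b(\rho|\beta)N_\beta$. The Bern-Carrasco-Johansson (BCJ) numerators $N_\beta$ are polynomial in momenta and wave functions.

**(D)** [22] The kernel $K$ is invertible, and $(K^{-1})_{\rho\tau}=\pm\,b(\rho|L,\tau,R,n)$.

**(E)** [22, 23] Consider an on-shell tree with legs $L$, $J$ and $x$, so that $s_{LJ}=0$. Then the BCJ relations give $\sum_{\rho'}K_{\tau'\rho'}\,b(L,\rho',x|\beta')=0$, where $\rho'$ and $\tau'$ are orderings of $J$.

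Call a polynomial row vector $v(\rho)$ *admissible* if, for every $\beta$, the sum $\sum_\rho v(\rho)b(\rho|\beta)$ has no pole on any hyperplane $s_{LJ}=0$. This says that the unphysical poles cancel in $\sum_\rho v(\rho)A(\rho)$ for arbitrary numerators.

**Theorem 2.**

*(a) Each $c_{\mathbf P}$ is admissible. Hence $C_{\mathbf P}$ has only simple poles in the physical channels $s_I$, and to all orders in $\alpha'$*

$$
\mathop{\rm Res}_{s_I=0}M_{\mathbf P}=(2\pi\mathrm i)^{|\mathbf P|}\sum_{\mathbf Q}H_{\mathbf{PQ}}\Big|_{s_I=0}\ \mathop{\rm Res}_{s_I=0}C_{\mathbf Q}. \tag{23}
$$

*(b) Every admissible $v$ equals $\sum_{\mathbf P}h_{\mathbf P}c_{\mathbf P}$, with uniquely determined polynomials $h_{\mathbf P}$.*

*For $n\ge3$ both statements also hold on the D-brane locus (2).*

In other words, the admissible vectors form a free module with $\left[{m\atop r}\right]$ generators in degree $r$. No leading coupling is redundant, and no further one is needed.

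*Proof.* Take $z=1$ and $X_{ij}=\frac12s_{ij}\epsilon_{ij}(\tau)$ in (11). The left side becomes (22), so

$$
K=E\,c,\qquad E_{\tau\mathbf P}=X_{\mathbf P}\Big|_{X_{ij}=\frac12s_{ij}\epsilon_{ij}(\tau)} . \tag{24}
$$

The matrix $E$ is polynomial, and it is invertible by (D). It depends only on the $s_{ij}$ with $i,j\le m$. So $E^{-1}$ has no pole along any hyperplane $s_{LJ}=0$.

(a) The residue of $b(\rho|\beta)$ at $s_{LJ}=0$ vanishes unless $\rho=\rho'\rho''$, with $\rho'$ an ordering of $J$, and $\beta$ also has this channel. In that case it is, up to a sign depending on $\beta$,

$$
b(L,\rho',x|\beta')\;b(-x,\rho'',n,R|\beta'').
$$

In $K_{\tau,\rho'\rho''}$ the factors with $j\in J$ give $K_{\tau|_J,\rho'}$, and the other factors do not depend on the order of $\rho'$. By (E), $Kb$ has no pole at $s_{LJ}=0$. The same is then true of $cb=E^{-1}Kb$.

The remaining poles of $b$ are simple poles in the $s_I$. Together with (C) and Theorem 1, this gives (23).

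(b) By (19), the unique solution of $v=hc$ is $h=vc^{-1}$, and its only possible poles are on the hyperplanes $s_{LJ}=0$. By (24) we also have $h=(vK^{-1})E$. By (D) and admissibility, this has no such poles. Hence $h$ is a polynomial.

On the locus (2) one has $s_{LJ}=-\frac12\sum_{i\in J,\,j\notin J}s_{ij}$, where $j$ runs up to $n$. For $n\ge3$ these linear forms are nonzero and are not proportional to any $s_I$. So (a) restricts to this locus, $\det c$ stays nonzero, and the proof of (b) applies unchanged. ∎

### 5.1 Infinite $u,t,s$ and $(s+t+u)$-channel poles for the $n=3$ case

We impose (2) and use the variables of [4]:

$$
s_{12}=-2t,\qquad s_{13}=-2s,\qquad s_{23}=-2u,\qquad \Sigma=s+t+u .
$$

Then $a_1=s+t$ and $a_2=t+u$, and (10) gives

$$
C_{\{12\}}=(s+t)A(12)-(t+u)A(21),\qquad C_{\{1,2\}}=u(s+t)A(12)+s(t+u)A(21). \tag{25}
$$

By parity $H$ is diagonal, so

$$
\mathcal A=2\pi\mathrm i\,H_-\,C_{\{12\}}\,{\rm Tr}\big(\lambda_3[\lambda_1,\lambda_2]\big)+(2\pi\mathrm i)^2H_+\,C_{\{1,2\}}\,{\rm STr}(\lambda_1\lambda_2\lambda_3). \tag{26}
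$$

Let $r_{ij}=|2\sin\frac{\theta_i-\theta_j}2|$. We use the triple integral over the circle [24],

$$
W(\alpha,\beta,\gamma)=\int_{\Delta_{12}}r_{12}^{2\alpha}r_{13}^{2\beta}r_{23}^{2\gamma}\,d^2\theta
=\frac{2\sqrt\pi\,4^{\alpha+\beta+\gamma}\,\Gamma(1+\alpha+\beta+\gamma)\Gamma(\alpha+\frac12)\Gamma(\beta+\frac12)\Gamma(\gamma+\frac12)}{\Gamma(1+\alpha+\beta)\Gamma(1+\beta+\gamma)\Gamma(1+\alpha+\gamma)},
$$

at $(\alpha,\beta,\gamma)=(-t,-s,-u)$. Equation (13) gives $H_+=W/2\pi^2$.

On $\Delta_{12}$, the law of cosines gives $\cot\frac{\theta_2-\theta_1}2=(r_{13}^2+r_{23}^2-r_{12}^2)/(r_{12}r_{13}r_{23})$. Therefore

$$
2\pi H_-=\alpha\Big[W(\alpha-\tfrac12,\beta+\tfrac12,\gamma-\tfrac12)+W(\alpha-\tfrac12,\beta-\tfrac12,\gamma+\tfrac12)-W(\alpha+\tfrac12,\beta-\tfrac12,\gamma-\tfrac12)\Big].
$$

The three terms are a common factor times $\beta(\alpha+\gamma)$, $\gamma(\alpha+\beta)$ and $\alpha(\beta+\gamma)$, so they combine to $2\beta\gamma$. With $G=\Gamma(1-s-t)\Gamma(1-t-u)\Gamma(1-s-u)$, the duplication formula yields

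$$
H_-=\frac{\Gamma(1-2\Sigma)\Gamma(1-s)\Gamma(1-t)\Gamma(1-u)}{\Gamma(1-\Sigma)\,G},\qquad
H_+=\frac{\Gamma(1-\Sigma)\Gamma(1-2s)\Gamma(1-2t)\Gamma(1-2u)}{\Gamma(1-s)\Gamma(1-t)\Gamma(1-u)\,G}. \tag{27}
$$

In terms of the functions of [4], these are $H_-=-\pi^{-3/2}stu\,L_1$ and $H_+=-2\pi^{-5/2}\Sigma\,L_3$.

The two couplings have complementary poles. The coupling $C_{\{1,2\}}$ has no pole in $u$ or $s$ because of the explicit factors in (25). It has none in $t$ because $A(12)$ and $A(21)$ have opposite residues there. The coupling $C_{\{12\}}$ has no pole in $\Sigma$, by the four-point BCJ relation for the residue.

By (23), the towers in the $u$ and $\Sigma$ channels are governed by

$$
H_-\big|_{u=0}=\frac{\Gamma(1-2s-2t)}{\Gamma(1-s-t)^2}=1+\zeta_2(s+t)^2+2\zeta_3(s+t)^3+\cdots,
$$

$$
H_+\big|_{\Sigma=0}=1+\zeta_2(s^2+t^2+u^2)+2\zeta_3(s^3+t^3+u^3+stu)+\cdots .
$$

The $t$ and $s$ channels follow by symmetry. These series agree with the coefficients $b_n$ and with the expansion of $L_3$ in [4].

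Choosing $L,R,2,3$ to be gluinos and leg 1 to be polarised transversally gives $\langle V_CV_\phi V_{\bar\psi}V_\psi\rangle$, now in IIA as well as IIB. We have compared the scalar functions with [4], but not its individual spinor structures.

### 5.2 Mixing of the couplings for the $n=4$ case

Let $\mathbf P_0=\{1,2,\dots,m\}$ be the set of one-letter words, and keep (2). Its coupling is

$$
C_{\mathbf P_0}=\sum_\rho A(\rho)\prod_jY_j(\rho).
$$

This is the leading amplitude on a single D-brane, for any number of fermions.

Since $X_{\mathbf P_0}=1$, the diagonal entry $H_{\mathbf P_0\mathbf P_0}$ is the average of $\mathcal K$ over the torus. Put $g(\theta)=\log|2\sin\frac\theta2|=-\sum_{r\ge1}r^{-1}\cos r\theta$. The averages of $g$, $g^2$ and $g^3$ are $0$, $\zeta_2/2$ and $-3\zeta_3/2$. A triangle of three factors $g$ averages to $-\zeta_3/4$. Hence, for all $n$,

$$
H_{\mathbf P_0\mathbf P_0}=1+\frac{\zeta_2}4\sum_{i<j}s_{ij}^2-\frac{\zeta_3}4\Big(\sum_{i<j}s_{ij}^3+\sum_{h<i<j}s_{hi}s_{ij}s_{hj}\Big)+\cdots, \tag{28}
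$$

with all indices running up to $n$. For $n=3$ this agrees with (27).

Now take $n=4$ and expand $\int_{\Delta_{123}}\mathcal K$ to first order. A pair adjacent in the cyclic order $(4,1,2,3)$ gives

$$
\int_0^{2\pi}\tfrac12(2\pi-\theta)^2g\,d\theta=-2\pi\zeta_3 .
$$

An opposite pair gives $\int_0^{2\pi}\theta(2\pi-\theta)g\,d\theta=4\pi\zeta_3$. So

$$
\int_{\Delta_{123}}\mathcal K\,d^3\theta=\frac{(2\pi)^3}6+2\pi\zeta_3\big[3(s_{13}+s_{24})-s_{1234}\big]+\cdots .
$$

The first-order terms are invariant under reversal and sum to zero over the orderings. They therefore form a combination of $\ell(123)$ and $\ell(132)$, and (13) gives

$$
H_{\{123\},\{1,2,3\}}=-\zeta_3\big[3(s_{13}+s_{24})-s_{1234}\big]+\cdots . \tag{29}
$$

This has weight $3$ and degree $1$, as Theorem 1 requires. It shows that the abelian coupling contributes to the corrections of the double commutator structure. The pattern of $n=3$, in which each colour structure has its own form factor, does not persist at $n=4$. The matrix in (14) is needed.

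## 6 Conclusions

The amplitude $\langle V_CV_{\bar\psi}V_\psi V_\phi\rangle$ of [4] is the first nontrivial case of a formula that holds for any number of open strings and all massless states, in both type II theories. The full disk amplitude is the universal matrix $H$ acting on $(n-1)!$ leading couplings. The couplings carry all the massless poles and all the dependence on the states. The matrix carries all the higher derivative corrections, and these are polynomial at every order. Equation (23) then gives every infinite tower of massless poles, which establishes an on-shell form of the proposal in [4].

The leading couplings are characterised, without reference to the world sheet, as free generators of the combinations of SYM amplitudes that have no unphysical poles. By (20), the disk amplitudes also determine the open string amplitudes in which the two halves of the closed string appear as separate legs.

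Our proof relies on the closed string being fixed at the centre of the disk. Whether an analogous set of couplings exists for several closed strings remains open.

## References

[1] J. Polchinski, Phys. Rev. Lett. 75 (1995) 4724, hep-th/9510017.

[2] A. A. Tseytlin, hep-th/9701125; W. Taylor and M. Van Raamsdonk, hep-th/9910052; R. C. Myers, hep-th/9910053.

[3] A. Hashimoto and I. R. Klebanov, hep-th/9604065; M. R. Garousi and R. C. Myers, hep-th/9603194.

[4] E. Hatefi, "Closed string Ramond-Ramond proposed higher derivative interactions on fermionic amplitudes in IIB," arXiv:1302.5024.

[5] E. Hatefi and I. Y. Park, Nucl. Phys. B 864 (2012) 640, arXiv:1205.5079.

[6] S. Stieberger, "Open & closed vs. pure open string disk amplitudes," arXiv:0907.2211.

[7] S. Stieberger and T. R. Taylor, "Disk scattering of open and closed strings (I)," arXiv:1510.01774.

[8] C. R. Mafra, O. Schlotterer and S. Stieberger, "Complete N-point superstring disk amplitude I, II," arXiv:1106.2645, arXiv:1106.2646.

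[9] O. Schlotterer and S. Stieberger, arXiv:1205.1516; J. Broedel, O. Schlotterer, S. Stieberger and T. Terasoma, arXiv:1304.7304.

[10] Q. Cao, arXiv:2504.15702; Q. Cao and L. Zhang, arXiv:2611.02730.

[11] J. Dong and S. Stieberger, "Subleading collinear limits of Yang-Mills amplitudes from gravity," arXiv:2609.00153.

[12] J. Dong and S. Stieberger, "Collinear gluons from gravity: Poincaré-Birkhoff-Witt decomposition and twisted intersections," arXiv:2610.30235.

[13] C. R. Mafra and O. Schlotterer, "The structure of n-point one-loop open superstring amplitudes," arXiv:1203.6215.

[14] C. R. Mafra, "KK-like relations of α′ corrections to disk amplitudes," arXiv:2108.01081.

[15] A. Bischof and M. Haack, "Closed string disk amplitudes in the pure spinor formalism," arXiv:2011.10392.

[16] M. F. Atiyah, "Resolution of singularities and division of distributions," Comm. Pure Appl. Math. 23 (1970) 145.

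[17] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.

[18] Q. Ma, Y.-J. Du and Y.-X. Chen, arXiv:1109.0685; J. J. M. Carrasco, C. R. Mafra and O. Schlotterer, arXiv:1612.06446; C.-H. Fu, P. Vanhove and Y. Wang, arXiv:1806.09584.

[19] C. R. Mafra and O. Schlotterer, "One-loop open-string integrals from differential equations: all-order α′-expansions at n points," arXiv:1908.10830.

[20] D. Zagier, "Realizability of a model in infinite statistics," Commun. Math. Phys. 147 (1992) 199.

[21] Z. Bern, J. J. M. Carrasco and H. Johansson, arXiv:0805.3993; C. R. Mafra, O. Schlotterer and S. Stieberger, arXiv:1104.5224.

[22] F. Cachazo, S. He and E. Y. Yuan, arXiv:1309.0885; H. Frost, C. R. Mafra and L. Mason, arXiv:2012.00519.

[23] N. E. J. Bjerrum-Bohr, P. H. Damgaard, T. Søndergaard and P. Vanhove, arXiv:1010.3933.

[24] J.-L. Clerc, T. Kobayashi, B. Ørsted and M. Pevzner, "Generalized Bernstein-Reznikov integrals," Math. Ann. 349 (2011) 395.
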